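\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

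\title[Extremes of the Gaussian free field on an arbitrary network]{Extremes of the Gaussian free field on an arbitrary network: Exact Gumbel mixtures and Poisson statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximum of the Gaussian free field on any finite network is distributed exactly as the maximum of a random, real-valued number of independent Gaussian variables. In a suitable coordinate it is therefore a randomly shifted Gumbel variable, before any limit is taken. For every sequence of networks on which the maximum has the same first order as for independent variables, we show that the highest peaks decorrelate and have Poisson statistics. An asymptotic version of the first result holds for scale-inhomogeneous log-correlated fields with a general variance profile and an arbitrary external field. The proofs are based on Frostman's maximum principle. We show by an example that positivity of the correlations would not suffice.
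\end{abstract}

\maketitle

\section{Introduction}
The limit theorems for the maxima of branching Brownian motion (BBM), of branching random walks, of the two-dimensional discrete Gaussian free field (2d DGFF) and of other log-correlated fields share one conclusion: the limit is a Gumbel law with an independent random shift \cite{LS,Aidekon,BDZ,BL1,Madaule,DRZ}. Models whose variance changes with the scale show how robust this conclusion is. For the scale-inhomogeneous DGFF of Arguin and Ouimet \cite{AO}, Fels \cite{Fels} proved tightness of the centred maximum for a class of step profiles, and found that its logarithmic correction and its right tail depend on the profile. In the weakly correlated regime, Fels and Hartung \cite{FH1,FH2} showed that the limit is nevertheless a randomly shifted Gumbel law again. Such results have been obtained model by model, through precise estimates that use the geometry of the underlying space.

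In this paper we show that, for Gaussian free fields, the randomly shifted Gumbel law is an exact identity which holds on every finite graph. It follows from a single potential-theoretic property of the covariance. The same mechanism gives the Poisson statistics of the highest peaks on general graphs, and an approximate form of it applies to scale-inhomogeneous fields, which are not Markov.

\subsection{The Gaussian free field on a network}
A \emph{network} is a finite set $V$ with conductances $\gamma_{uv}=\gamma_{vu}\ge0$ and killing rates $\mu_v\geq0$ such that the form
\begin{equation}
\mathcal E(f,f)=\sum_{\{u,v\}}\gamma_{uv}(f(u)-f(v))^2+\sum_v\mu_vf(v)^2=\langle f,Lf\rangle
\end{equation}
is positive definite. The \emph{Gaussian free field} (GFF) on it is the centred Gaussian vector $X=\{X_v\}_{v\in V}$ with covariance $G=L^{-1}$. Its restriction to a subset of $V$ is again a GFF. The matrix $G$ is the Green function of the random walk that jumps from $u$ to $v$ at rate $\gamma_{uv}$ and is killed at rate $\mu_u$. In particular,
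\begin{equation}\label{eq:green}
G(u,v)=\Pp_u(\text{the walk hits }v)\,G(v,v),\qquad G(v,u)G(u,w)\le G(v,w)G(u,u).
\end{equation}
Examples are the DGFF in any finite subset of $\mathbb Z^d$, with arbitrary masses and arbitrary, possibly long-range, conductances, and Gaussian branching random walks on any finite tree with arbitrary variances.

\begin{definition}
A covariance matrix $G$ on $V$ satisfies the \emph{maximum principle} if its entries are non-negative and, for every probability vector $p$ on $V$,
\begin{equation}\label{eq:MP}
\max_{u\in V}\,(Gp)(u)=\max_{u\in\supp p}(Gp)(u).
\end{equation}
\end{definition}

Green functions have this property, since $Gp$ is harmonic off $\supp p$. So does $G(u,v)=r(|u-v|)$ on a finite set $V\subset\R$, if $r\ge0$ is convex and non-increasing on $[0,\infty)$. Indeed, $Gp$ is then convex between consecutive points of $\supp p$, and monotone beyond the two extreme ones. The property is inherited by subsets of $V$.

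\subsection{Scale-inhomogeneous fields}
Let $d\geq1$ and $V_N=([0,N)\cap\mathbb Z)^d$, and write $\|\cdot\|$ for the maximum norm. Let $\sigma:[0,1]\to(0,\infty)$ be measurable and bounded away from $0$ and $\infty$. We set
\begin{equation}
\I(\lambda)=\int_0^\lambda\sigma^2(r)\dd r,\qquad \bar\sigma^2=\sup_{0<\lambda\le1}\frac{\I(\lambda)}{\lambda},\qquad q_N(u,v)=1-\frac{\log(\|u-v\|\vee1)}{\log N}.
\end{equation}

\begin{definition}\label{def:si}
Centred Gaussian fields $\psi^N$ on $V_N$ are \emph{scale-inhomogeneous with profile $\sigma$} if, uniformly in $u,v\in V_N$,
\begin{equation}\label{eq:cov}
\E[\psi^N_u\psi^N_v]=\log N\;\I(q_N(u,v))+o(\sqrt{\log N}).
\end{equation}
\end{definition}

The case $\sigma\equiv1$ contains the log-correlated fields. The scale-inhomogeneous DGFF of \cite{AO,Fels} with positive variance parameters satisfies \eqref{eq:cov} in the bulk of the box, see Appendix~\ref{app:B}. In that model $\bar\sigma$ is the first effective variance parameter, which is called $\bar\sigma_1$ in \cite{Fels}.

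\section{Main results}
We write $X^*=\max_{v}X_v$, and $\Phi$ and $\varphi$ for the standard Gaussian distribution function and density. Throughout, $\Lambda$ is a standard Gumbel variable, $\Pp(\Lambda\le x)=\exp(-e^{-x})$, and $T_1,T_2,\dots$ are standard exponential variables. They are independent of each other and of everything else.

\begin{thm}\label{thm:exact}
Let $X$ be the GFF on a finite network or, more generally, a centred Gaussian vector whose covariance satisfies the maximum principle. Let $s>0$ be such that $\Var X_v\ge s^2$ for all $v$. Then there is a random variable $\mathcal N$ with values in $(0,\infty)$ such that
\begin{equation}\label{eq:exact}
\Pp(X^*\le x)=\E\big[\Phi(x/s)^{\mathcal N}\big]\qquad\text{for all }x\in\R.
\end{equation}
Equivalently, $-\log(-\log\Phi(X^*/s))$ has the law of $\log\mathcal N+\Lambda$.
\end{thm}

One may think of $\mathcal N$ as an effective number of independent vertices. If $G$ is non-singular and all variances equal $s^2$, the two tails of \eqref{eq:exact} show that $\mathcal N\ge1$ and $\E\mathcal N=|V|$.

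For the asymptotic statements, we measure the distance of a real random variable $Y$ from the randomly shifted Gumbel laws by
\begin{equation}
\rho(Y)=\inf_W\,\sup_{x\in\R}\big|\Pp(Y\le x)-\Pp(W+\Lambda\le x)\big|,
\end{equation}
where $W$ runs over all real random variables independent of $\Lambda$. Since $W+\Lambda$ has a density bounded by $1$, the property $\rho(Y_n)\to0$ is preserved when a sequence that tends to zero in probability is added to $Y_n$. If $\rho(Y_n)\to0$ and $Y_n-b_n$ converges in law along a subsequence, then the corresponding shifts $W_n-b_n$ are tight. The limit therefore has a distribution function of the form
\begin{equation}\label{eq:shifted}
x\mapsto\E\big[\exp(-Ze^{-x})\big],\qquad 0<Z<\infty\text{ a.s.}
\end{equation}

\begin{cor}\label{cor:gumbel}
Let $X^n$ be Gaussian vectors on sets $V_n$ as in Theorem~\ref{thm:exact}. Assume that their maxima satisfy $X_n^*/m_n\to1$ in probability, for some numbers $m_n>0$. Let $\alpha_n$ be either
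\begin{itemize}
\item[(a)] $m_n/s_n^2$, where $s_n^2$ is a lower bound on the variances and $m_n/s_n\to\infty$, or
\item[(b)] $2\log|V_n|/m_n$, where $|V_n|\to\infty$.
\end{itemize}
Then
\begin{equation}
\rho(\alpha_nX_n^*)\to0\qquad\text{and}\qquad\liminf_{n\to\infty}\alpha_n^2\Var X_n^*\ge\frac{\pi^2}{6}.
\end{equation}
In particular, every subsequential limit of $\alpha_n(X_n^*-b_n)$, for any centring $b_n$, is of the form \eqref{eq:shifted}.
\end{cor}

Independent variables show that the constant $\pi^2/6$ is optimal. For the 2d DGFF, normalised to have variance $\log N+O(1)$ in the bulk, (b) gives the correct exponent $\alpha_n\to2$.

The second theorem describes all near-maximal points. Its only assumption is that the maximum attains the union bound to first order.

\begin{thm}\label{thm:poisson}
Let $X^n$ be GFFs on networks with $|V_n|\to\infty$. Put $\bar s_n^2=\max_vG_n(v,v)$ and $\alpha_n=\sqrt{2\log|V_n|}/\bar s_n$, and assume that
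\begin{equation}\label{eq:extremal}
\frac{X_n^*}{\bar s_n\sqrt{2\log|V_n|}}\to1\quad\text{in probability}.
\end{equation}
Then there are random vertices $v_1,v_2,\dots$ of $V_n$, determined by $X^n$, such that $v_1$ is the maximiser with probability tending to one and the following holds as $n\to\infty$.
\begin{itemize}
\item[(i)] For each $k$, the vector $\big(\alpha_n(X^n_{v_j}-X^n_{v_{j+1}})\big)_{j\le k}$ converges in law to $(T_j/j)_{j\le k}$.
\item[(ii)] For $i\ne j$, $G_n(v_i,v_j)/\bar s_n^2\to0$ in probability.
\item[(iii)] For all $R,\delta>0$ there is a $k$ such that, for large $n$, the following event has probability at least $1-\delta$. For every $u$ with $X^n_u\ge X_n^*-R/\alpha_n$ there is an $i\le k$ with $G_n(u,v_i)\ge(1-\delta)\bar s_n^2$ and $X^n_u\le X^n_{v_i}+\delta/\alpha_n$.
\item[(iv)] Suppose that $\alpha_n(X_n^*-b_n)$ is tight, and let $\iota_n$ map $V_n$ into a fixed compact metric space. Then $\big(\iota_n(v_j),\alpha_n(X^n_{v_j}-b_n)\big)_{j\ge1}$ is tight. Each subsequential limit lists, by decreasing height, the points of a Cox process with intensity $Z(\mathrm dz)\otimes e^{-h}\dd h$, for some finite non-zero random measure $Z$.
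\end{itemize}
\end{thm}

The limit in (i) is the sequence of gaps of a Poisson process with intensity $e^{-h}\dd h$. By (ii) and (iii), the near-maximal points form clusters that are almost perfectly correlated inside and almost uncorrelated with each other, and the $v_j$ are the tops of these clusters. Parts (i)--(iii) do not require tightness. Condition \eqref{eq:extremal} holds, for instance, for the DGFF in boxes of $\mathbb Z^d$ for every $d\geq2$, and for the Gaussian branching random walk.

The third theorem concerns fields for which the maximum principle holds only approximately.

\begin{thm}\label{thm:si}
Let $\psi^N$ be scale-inhomogeneous with profile $\sigma$, and let $\xi^N:V_N\to\R$ be arbitrary random fields, independent of $\psi^N$. Then
\begin{equation}
\rho\Big(\frac{\sqrt{2d}}{\bar\sigma}\,\max_{v\in V_N}\big(\psi^N_v+\xi^N_v\big)\Big)\to0\qquad\text{as }N\to\infty.
\end{equation}
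\end{thm}

For $d=2$ the exponent $2/\bar\sigma$ is that of the right tail in \cite[Theorem~2.1]{Fels}. Finally, some assumption beyond positive association is needed in these results.

\begin{prop}\label{prop:counter}
There are centred Gaussian vectors with unit variances and non-negative correlations, and numbers $m_n\to\infty$, such that $m_n(X_n^*-m_n)$ converges in law and no positive multiple of the limit is of the form \eqref{eq:shifted}.
\end{prop}

\begin{rem}
Our results determine the form of the law. They neither prove tightness nor identify the shift, and both depend on the model. When the maximum fluctuates on a scale much larger than $1/\alpha_n$, the Gumbel component is hidden by the shift. In that case the information is carried by the exact identity \eqref{eq:exact} and by the gaps in Theorem~\ref{thm:poisson}.
\end{rem}

\subsection{Overview of related results}
The randomly shifted Gumbel law was found for BBM by Lalley and Sellke \cite{LS}. For the 2d DGFF, tightness is due to Bramson and Zeitouni \cite{BZ} and convergence to Bramson, Ding and Zeitouni \cite{BDZ}. Ding and Zeitouni \cite{DZ} showed that near-maximal points are either very close or macroscopically far apart. Biskup and Louidor \cite{BL1} combined this fact with an invariance under Brownian perturbations to obtain the Cox structure of the local maxima, and later identified the intensity \cite{BL2}. These works are the closest predecessors of Theorem~\ref{thm:poisson}. They give more than we do on $\mathbb Z^2$, while our theorem needs neither a lattice, nor tightness, nor barrier estimates. Convergence of the maximum has been extended to log-correlated fields whose covariances converge at small and at large scales \cite{Madaule,DRZ}, and to certain random environments \cite{SZ}. For $d\ge3$ the shift is deterministic \cite{CCH}.

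For inhomogeneous variances, limit laws are known for several classes of variable-speed BBM \cite{BH1,BH2,MZ,ABGH} and for the weakly correlated scale-inhomogeneous DGFF \cite{FH1,FH2}. Theorem~\ref{thm:si} gives the form of all possible limits without regularity of the profile, with unbounded errors in the covariance, and in any external field.

For general Gaussian vectors much less can be said. Fields satisfying \eqref{eq:extremal} were called extremal by Chatterjee \cite{Chatterjee}. They have many almost uncorrelated points within $o(\E X^*)$ of the maximum \cite{Chatterjee,DEZ}. For GFFs, Theorem~\ref{thm:poisson} describes such points on the scale of the individual gaps. For unit variances, the ratio of the density of $X^*$ to $\varphi$ is non-decreasing, see \cite{CCK}. This is a second-order monotonicity property, and \eqref{eq:exact} amounts to monotonicity of all orders. We are not aware of an earlier result of that kind.

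\subsection{Idea of proof}
By Bernstein's theorem, \eqref{eq:exact} says that the distribution function of $X^*$ is completely monotone in the variable $t=-\log\Phi(x/s)$. To see this, we peel the field. We find the maximiser, subtract its contribution, and repeat this with the remainder, normalised by one minus the equilibrium potential of the points found so far. The maximum principle ensures that this normalisation is non-negative. Given the points found, the successive heights are independent Gaussians conditioned to decrease, and their inverse variances are increments of capacity. Capacity is subadditive, so each of these Gaussians is at least as wide as $N(0,s^2)$. A one-dimensional lemma then gives complete monotonicity.

For independent variables the peeling produces the order statistics, and the resulting gap law is R\'enyi's representation \cite{Renyi}. Geometrically, it is Schl\"afli's dissection of a polyhedron into orthoschemes, which has been used to compute orthant probabilities \cite{MHK}. In general the $j$-th gap is nearly exponential, with a rate proportional to the capacity of the first $j$ points. Under \eqref{eq:extremal}, a counting argument shows that the next point is not correlated with the previous ones, and Poisson statistics follow. For Theorem~\ref{thm:si} we run the recursion at a small positive temperature, using Gaussian integration by parts as in the proof of the Ghirlanda--Guerra identities \cite{GG}.

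\medskip
\textit{Outline of the paper:} Section~\ref{sec:aux} sets up the peeling. In Section~\ref{sec:law} we prove Theorem~\ref{thm:exact}, Corollary~\ref{cor:gumbel} and Proposition~\ref{prop:counter}. Sections~\ref{sec:poisson} and~\ref{sec:si} contain the proofs of Theorems~\ref{thm:poisson} and~\ref{thm:si}. The one-dimensional lemma is proved in Appendix~\ref{app:A}, and \eqref{eq:cov} is verified for the scale-inhomogeneous DGFF in Appendix~\ref{app:B}.

\section{Auxiliary processes and capacity estimates}\label{sec:aux}
\subsection{Equilibrium measures}
We start with Frostman's construction, allowing for an error that will be needed in Section~\ref{sec:si}. The total mass of a vector $e\geq0$ is denoted by $|e|$.

\begin{lemma}\label{lem:eq}
Let $q$ be a symmetric matrix on $V$ with non-negative entries and positive diagonal, and let $\eps\ge0$. Assume that $\max_Vqp\le\max_{\supp p}qp+\eps$ for every probability vector $p$. Then every non-empty $S\subset V$ carries a vector $e_S\ge0$ such that
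\begin{equation}
|e_S|\le\sum_{v\in S}\frac1{q(v,v)},\qquad qe_S\ge1\text{ on }S,\qquad qe_S\le1+\eps|e_S|\text{ on }V.
\end{equation}
\end{lemma}
\begin{proof}
Let $p$ minimise $\langle p,qp\rangle$ among the probability vectors on $S$, and let $w$ be the minimum. By Cauchy--Schwarz, $w\ge\sum_v p(v)^2q(v,v)\ge(\sum_{v\in S}1/q(v,v))^{-1}$. The first-order conditions say that $qp\ge w$ on $S$, with equality on $\supp p$. Hence $qp\le w+\eps$ on $V$, and we take $e_S=p/w$.
\end{proof}

For the rest of this section, $X$ is a centred Gaussian vector with a non-singular covariance $G$ that satisfies the maximum principle. We apply Lemma~\ref{lem:eq} with $q=G$ and $\eps=0$, and set
\begin{equation}
H_S=Ge_S,\qquad\Cp(S)=|e_S|,\qquad X^S=X-\E[X\,|\,X_v,\,v\in S],
\end{equation}
with $H_\emptyset=0$, $\Cp(\emptyset)=0$ and $X^\emptyset=X$. Then $0\le H_S\le1$, and $H_S=1$ on $S$. So $e_S=G_S^{-1}\mathbf 1$, where $G_S$ is the restriction of $G$ to $S\times S$. It follows that $H_S(u)$ is the conditional mean of $X_u$ given that $X\equiv1$ on $S$, and that
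\begin{equation}\label{eq:cap}
\Cp(S)=\langle\mathbf 1,G_S^{-1}\mathbf 1\rangle=\max_{e\in\R^S}\big(2\langle e,\mathbf 1\rangle-\langle e,G_Se\rangle\big).
\end{equation}
For a GFF, $H_S(u)$ is the probability that the walk started at $u$ hits $S$. We write $S\cup u$ for $S\cup\{u\}$, and $\varphi_c$ for the density of $N(0,1/c)$.

\begin{lemma}\label{lem:step}
Let $H_S(u)<1$. Put $g=X^S_u/(1-H_S(u))$ and $c(S,u)=\Cp(S\cup u)-\Cp(S)$. Then
\begin{equation}\label{eq:subadd}
0<c(S,u)\le1/G(u,u).
\end{equation}
The variable $g$ has density $\varphi_{c(S,u)}$, it is independent of $X^{S\cup u}$, and
\begin{equation}\label{eq:step}
X^S=g\,(H_{S\cup u}-H_S)+X^{S\cup u}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell(w)=\Cov(X^S_w,X^S_u)/\Var X^S_u$. Gaussian regression on the additional coordinate $u$ gives $X^S=X^S_u\,\ell+X^{S\cup u}$, with independent summands, and $H_{S\cup u}=H_S+(1-H_S(u))\ell$. This proves \eqref{eq:step}. Factorising the density of $(X_v)_{v\in S\cup u}$ at constant vectors gives $c(S,u)=(1-H_S(u))^2/\Var X_u^S$, which is positive and equals $1/\Var g$.

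For the upper bound, write $e_{S\cup u}=e+a\delta_u$ with $e\ge0$ carried by $S$ and $a\ge0$. As $G$ has non-negative entries, \eqref{eq:cap} yields
\[
\Cp(S\cup u)\le\big(2|e|-\langle e,Ge\rangle\big)+\big(2a-a^2G(u,u)\big)\le\Cp(S)+1/G(u,u).\qedhere
\]
\end{proof}

\subsection{The sequence of leaders}
For $S\subset V$, let
\begin{equation}
\eta_S=\inf\{y\in\R: X^S\le y(1-H_S)\text{ on }V\}\in[-\infty,\infty],\qquad F_S(x)=\Pp(\eta_S\le x).
\end{equation}
Since $1-H_S\ge0$, for real $y$ we have $\eta_S\le y$ if and only if $X^S\le y(1-H_S)$. Note that $\eta_\emptyset=X^*$. If $\eta_S$ is finite, it equals $X^S_u/(1-H_S(u))$ for an almost surely unique $u$ with $H_S(u)<1$. We call this $u$ the \emph{successor} of $S$.

\begin{lemma}\label{lem:succ}
In the setting of Lemma~\ref{lem:step}, almost surely, $u$ is the successor of $S$ if and only if $\eta_{S\cup u}\le g$, and then $\eta_S=g$. Consequently, $F_S$ is constant if $H_S\equiv1$, and otherwise
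\begin{equation}\label{eq:rec}
F_S(x)=\sum_{u:\,H_S(u)<1}\ \int_{-\infty}^xF_{S\cup u}(y)\,\varphi_{c(S,u)}(y)\dd y.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:step}, $X^S-g(1-H_S)=X^{S\cup u}-g(1-H_{S\cup u})$. The left-hand side vanishes at $u$, so it is non-positive on $V$ exactly when $u$ is the successor. The right-hand side is non-positive exactly when $\eta_{S\cup u}\le g$. If $H_S\equiv1$, then $\eta_S=\pm\infty$. Otherwise $\eta_S>-\infty$, and we obtain \eqref{eq:rec} by summing over the successor and using that $g$ is independent of $\eta_{S\cup u}$.
\end{proof}

\begin{definition}
Let $S_0=\emptyset$. Given $S_k$, put $y_{k+1}=\eta_{S_k}$. If $y_{k+1}$ is finite, let $v_{k+1}$ be the successor of $S_k$ and $S_{k+1}=S_k\cup v_{k+1}$. Otherwise stop. We call $v_1,v_2,\dots$ the \emph{leaders} of $X$.
\end{definition}

By Lemma~\ref{lem:succ}, $X^*=y_1\ge y_2\ge\dots$, so the construction stops exactly when $y_{k+1}=-\infty$. Summing \eqref{eq:step} along the leaders and using $X^{S_k}\le y_{k+1}(1-H_{S_k})$, we find that, if $y_{k+1}$ is finite,
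\begin{equation}\label{eq:envelope}
X\le y_{k+1}+\sum_{j=1}^k(y_j-y_{j+1})H_{S_j}\quad\text{on }V,\text{ with equality at }v_{k+1}.
\end{equation}

A deterministic tuple $\bv=(v_1,\dots,v_k)$, with $S_j=\{v_1,\dots,v_j\}$, is \emph{admissible} if $H_{S_{j-1}}(v_j)<1$ for all $j$. We then put $c_j=c(S_{j-1},v_j)$ and $g_j=X^{S_{j-1}}_{v_j}/(1-H_{S_{j-1}}(v_j))$.

\begin{prop}\label{prop:leaders}
Let $\bv$ be admissible. Then $g_1,\dots,g_k,X^{S_k}$ are independent, and $g_j$ has density $\varphi_{c_j}$. The event that the first $k$ leaders are given by $\bv$ is almost surely equal to
\[
\{g_1>g_2>\dots>g_k>\eta_{S_k}\},
\]
and on this event $y_j=g_j$ for $j\le k$.
\end{prop}
\begin{proof}
The variables $g_{j+1},\dots,g_k,X^{S_k}$ are functions of $X^{S_j}$, which is independent of $g_1,\dots,g_j$. The second claim follows from Lemma~\ref{lem:succ} by induction on $k$. Ties have probability zero.
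\end{proof}

\section{The law of the maximum}\label{sec:law}
Let $\mathcal M$ be the class of functions $f:\R\to[0,\infty)$ that are completely monotone as functions of $t=-\log\Phi(x)\in(0,\infty)$. It contains the non-negative constants and is closed under sums and finite pointwise limits. The following lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:cm}
If $f\in\mathcal M$ is bounded and $0<c\le1$, then $x\mapsto\int_{-\infty}^xf(y)\varphi_c(y)\dd y$ belongs to $\mathcal M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By scaling we may take $s=1$. Assume first that $G$ is non-singular. By \eqref{eq:subadd}, all the numbers $c(S,u)$ in \eqref{eq:rec} lie in $(0,1]$. The function $F_S$ is constant when $H_S\equiv1$, and in particular when $S=V$. By \eqref{eq:rec} and Lemma~\ref{lem:cm}, downward induction on $|S|$ shows that $F_S\in\mathcal M$ for every $S$. In particular, the distribution function $F_\emptyset$ of $X^*$ is in $\mathcal M$.

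If $G$ is singular, we replace it by $G+\eps\,\mathrm{Id}$, which still satisfies \eqref{eq:MP}, and let $\eps\downarrow0$. The distribution functions converge pointwise, as $X^*$ has no atoms.

By Bernstein's theorem, $\Pp(X^*\le x)=\int_{[0,\infty)}\Phi(x)^r\,\nu(\mathrm dr)$ for some measure $\nu$. Letting $x\to\pm\infty$ shows that $\nu$ is a probability measure without an atom at $0$. This is \eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gumbel}]
We prove (a) for any $\alpha_n\sim m_n/s_n^2$. Let $\chi(z)=\Phi^{-1}(\exp(-e^{-z}))$. By Theorem~\ref{thm:exact} we may assume that $X_n^*=s_n\chi(z_n+\Lambda)$, with $z_n=\log\mathcal N_n$ independent of $\Lambda$. Since $m_n/s_n\to\infty$, we have $z_n\to\infty$ in probability. As $z\to\infty$,
\[
\chi'(z)=\frac{-\Phi\log\Phi}{\varphi}(\chi(z))\sim\frac1{\chi(z)},
\]
so that $\chi(z_n+\Lambda)^2-\chi(z_n)^2=2\Lambda+o_\Pp(1)$. Dividing by $\chi(z_n+\Lambda)+\chi(z_n)=(2+o_\Pp(1))m_n/s_n$, we get
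\[
\alpha_nX_n^*=\alpha_ns_n\chi(z_n)+\Lambda+o_\Pp(1).
\]
Hence $\rho(\alpha_nX_n^*)\to0$.

For (b), choose $\delta_n\to0$ so slowly that $\delta_n\log|V_n|\to\infty$ and $\Pp(X_n^*\le(1-\delta_n)m_n)\to0$. Put $s_n^2=(1-\delta_n)^3m_n^2/(2\log|V_n|)$. The probability that the field exceeds $(1-\delta_n)m_n$ at some vertex of variance less than $s_n^2$ is at most $|V_n|^{1-1/(1-\delta_n)}\to0$. We may therefore delete these vertices, and (a) applies with $m_n/s_n^2\sim\alpha_n$.

Finally, consider a subsequence along which $\alpha_n^2\Var X_n^*$ is bounded. Then $\alpha_n(X_n^*-\E X_n^*)$ is tight, and its limit points have the form $W+\Lambda$. Their variance is at least $\Var\Lambda=\pi^2/6$, and Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $b_n\sim\sqrt{2\log n}$ be such that the maximum of $n$ independent standard Gaussians is $b_n+(\Lambda+o_\Pp(1))/b_n$ in law. Choose $n'$ with $b_{n'}\ge b_n^3$ and put $\eps=(\sqrt2-1)b_n/b_{n'}\le b_n^{-2}$. Let $A_i$, $B_j$, $C_l$, for $i,j\le n$ and $l\le n'$, be independent standard Gaussians. Consider the vector of all the variables
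\[
\sqrt{1-\eps^2}A_i+\eps C_l,\qquad\sqrt{1-\eps^2}B_j+\eps C_l,\qquad(A_i+B_j)/\sqrt2.
\]
They have unit variances and non-negative correlations. Since $\eps\max_l C_l=(\sqrt2-1)b_n+o_\Pp(1/b_n)$ and $\eps^2b_n=o(1/b_n)$, we obtain, with $m_n=\sqrt2b_n$,
\[
b_n(X_n^*-m_n)\to Y=\max\big\{\Lambda_1,\ \Lambda_2,\ (\Lambda_1+\Lambda_2)/\sqrt2\big\}\quad\text{in law},
\]
where $\Lambda_1,\Lambda_2$ are independent Gumbel variables. The probability $\Pp(Y\le x)$ equals $\exp(-2e^{-x})$ for $x\le0$ and is strictly smaller for $x>0$. It is therefore not real analytic, whereas every function of the form \eqref{eq:shifted} is.
\end{proof}

\section{The extremal process}\label{sec:poisson}
In this section we prove Theorem~\ref{thm:poisson}. We drop the index $n$ and scale the field so that $\bar s_n=1$. Then $\alpha_n$ equals $m=\sqrt{2\log|V_n|}$, and $m\to\infty$.

Choose $\delta_n\to0$ so slowly that $\delta_nm^2\to\infty$ and $\Pp(X^*\le(1-\delta_n)m)\to0$. By a union bound, the probability that the field exceeds $(1-2\delta_n)m$ at a vertex of variance less than $(1-2\delta_n)^3$ is at most $e^{-\delta_nm^2}$. These vertices play no role in the theorem, and we delete them. We are left with a GFF such that
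\begin{equation}\label{eq:reduced}
1-o(1)\le G(v,v)\le1\ \text{ for all }v,\qquad|V|\le e^{m^2/2},\qquad X^*/m\to1\text{ in probability}.
\end{equation}
The vertices in the theorem are the leaders of this field, continued arbitrarily once the construction stops.

For an admissible $\bv$ of length $k$, put $\kappa_j=\Cp(S_j)=c_1+\dots+c_j$. By \eqref{eq:reduced} and \eqref{eq:subadd}, $1\le\kappa_j\le2j$ for large $n$. Let
\[
\bar\Gamma_\bv(y)=\Pp(g_1>\dots>g_k>y),\qquad\Gamma_\bv=-\bar\Gamma_\bv'.
\]
Shifting all $k$ variables by $r\ge0$ in the defining integrals gives
\begin{equation}\label{eq:shift}
\bar\Gamma_\bv(y+r)\le e^{-\kappa_k(yr+r^2/2)}\,\bar\Gamma_\bv(y),\qquad\Gamma_\bv(y+r)\le e^{-\kappa_k(yr+r^2/2)}\,\Gamma_\bv(y).
\end{equation}
In particular, for $y>0$,
\begin{equation}\label{eq:twobounds}
\bar\Gamma_\bv(y)\le\Gamma_\bv(y)/y,\qquad\bar\Gamma_\bv(y)\le e^{-\kappa_ky^2/2}.
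\end{equation}

We first determine the gaps in terms of the capacities.

\begin{lemma}\label{lem:gaps}
For each $k$, the first $k+1$ leaders exist with probability tending to one, and $y_{k+1}/m\to1$ in probability. Given $(v_1,\dots,v_k)=\bv$ and $y_{k+1}=y\geq1$, the law of
\[
\big(y\,\kappa_j\,(y_j-y_{j+1})\big)_{j\le k}
\]
is within $O(y^{-2})$ of the law of $(T_j)_{j\le k}$ in total variation, and
\begin{equation}\label{eq:gammabar}
\bar\Gamma_\bv(y)=\big(1+O(y^{-2})\big)\,e^{-\kappa_ky^2/2}\prod_{j=1}^k\frac{\sqrt{c_j/2\pi}}{y\,\kappa_j}.
\end{equation}
The constants depend only on $k$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:leaders}, given $\bv$ and $y_{k+1}=y\in[-\infty,\infty)$, the vector $(y_1,\dots,y_k)$ has a density proportional to $\prod_j\varphi_{c_j}(y_j)$ on $\{y_1>\dots>y_k>y\}$. By \eqref{eq:shift}, the conditional probability that $y_k>\max(y,0)+r$ is at most $e^{-r^2/2}$. So $y_k/m\to1$ implies $y_{k+1}=y_k-O_\Pp(1)$, and the first claim follows by induction.

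In the variables $t_j=y\kappa_j(y_j-y_{j+1})\ge0$ we have
\[
\tfrac12\sum_jc_jy_j^2=\tfrac12\kappa_ky^2+\sum_jt_j+Q,\qquad 0\le Q=\tfrac12\sum_jc_j(y_j-y)^2\le\frac{k}{y^2}\Big(\sum_jt_j\Big)^2.
\]
This gives the other two claims.
\end{proof}

It remains to show that the leaders decorrelate, so that $\kappa_j\to j$. The next lemma bounds the rate at which a successor appears near a given vertex by an entropy.

\begin{lemma}\label{lem:rate}
Let $S\subset V$, $v\in V$, $\delta>0$ and $A=\{u:G(v,u)\ge\delta,\ H_S(u)<1\}$. Then, for all $y\in\R$,
\begin{equation}\label{eq:rate}
\sum_{u\in A}\varphi_{c(S,u)}(y)F_{S\cup u}(y)\le\delta^{-1/2}F_S(y)\sqrt{2\log(1/F_S(y))}.
\end{equation}
\end{lemma}
\begin{proof}
For $h\in\R^{V\setminus S}$ let $J(h)=\Pp(X^S\le h\text{ on }V\setminus S)$. All partial derivatives of $J$ are non-negative. We fix $h=y(1-H_S)$, so that $J(h)=F_S(y)$. Conditioning on $X^S_u$ and using \eqref{eq:step}, we see that the left-hand side of \eqref{eq:rate} equals $\sum_{u\in A}(1-H_S(u))\,\partial_uJ(h)$.

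Let $f=\min(G(v,\cdot)/\delta,1)$. As a minimum of two superharmonic functions, it satisfies $Lf\ge0$. Therefore
\[
\mathcal E(f,f)\le\mathcal E(f,G(v,\cdot))/\delta=f(v)/\delta\le1/\delta.
\]
Let $\tilde f(u)$ be $f(u)$ minus the expected value of $f$ at the point where the walk from $u$ first hits $S$, the value being $0$ if the walk is killed first. Then $\tilde f$ is the $\mathcal E$-orthogonal projection of $f$ onto the functions vanishing on $S$, so $\mathcal E(\tilde f,\tilde f)\le1/\delta$. Moreover, $\tilde f\ge0$ by superharmonicity. On $A$ we have $f=1$, while $f\le1$ everywhere, so $\tilde f\ge1-H_S$ on $A$.

The precision matrix of $X^S$ on $V\setminus S$ is the restriction of $L$. By the Cameron--Martin formula, the left-hand side of \eqref{eq:rate} is thus at most
\[
\sum_{u\notin S}\tilde f(u)\,\partial_uJ(h)=\E\big[-\mathcal E(X^S,\tilde f);\ X^S\le h\big].
\]
The variable $Y=-\mathcal E(X^S,\tilde f)$ is a centred Gaussian of variance at most $1/\delta$. For an event $B$ and $r>0$, Jensen's inequality gives $r\,\E[Y|B]\le r^2/(2\delta)+\log(1/\Pp(B))$. Optimising over $r$ proves \eqref{eq:rate}.
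\end{proof}

\begin{lemma}\label{lem:decor}
For $i\ne j$, $G(v_i,v_j)\to0$ in probability.
\end{lemma}
\begin{proof}
Assume that the claim holds for the first $k$ leaders, which is trivial for $k=1$. Then $\Cp(S_k)\to k$ in probability. Fix $i\le k$ and $\delta,\theta\in(0,1)$, and let $\eps=\theta^2/(12k)$. Let $\mathcal S$ be the set of admissible $k$-tuples with $\kappa_k\ge k-\eps$, and let $I=[(1-\eps)m,(1+\eps)m]$. By Lemma~\ref{lem:gaps}, it suffices to bound
\[
P=\Pp\big((v_1,\dots,v_k)\in\mathcal S,\ y_{k+1}\in I,\ G(v_i,v_{k+1})\ge\delta\big).
\]
By Proposition~\ref{prop:leaders}, the probability that the first $k+1$ leaders are $(\bv,u)$ and that $y_{k+1}\in\mathrm dy$ is $\bar\Gamma_\bv(y)\varphi_{c(S_k,u)}(y)F_{S_k\cup u}(y)\dd y$. For $0\le F\le1$ we have
\[
F\sqrt{2\log(1/F)}\le\theta mF+e^{-\theta^2m^2/4},
\]
as one sees by distinguishing whether or not $F\ge e^{-\theta^2m^2/2}$. Lemma~\ref{lem:rate} and the two bounds \eqref{eq:twobounds} therefore give
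\[
\sqrt\delta\,P\le\frac{\theta}{1-\eps}\sum_{\bv\in\mathcal S}\int_I\Gamma_\bv(y)F_{S_k}(y)\dd y\;+\;m\,|V|^k\,e^{-(k-\eps)(1-\eps)^2m^2/2}\,e^{-\theta^2m^2/4}.
\]
The integrand $\Gamma_\bv(y)F_{S_k}(y)$ is the joint density of $(v_1,\dots,v_k)$ and $y_k$, so the sum is at most $1$. By \eqref{eq:reduced}, the last term is at most $m\exp(3k\eps m^2/2-\theta^2m^2/4)=m\,e^{-\theta^2m^2/8}$. Hence $\limsup_nP\le2\theta/\sqrt\delta$, and we let $\theta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Part (ii) is Lemma~\ref{lem:decor}. It implies that $\kappa_j\to j$, so by Lemma~\ref{lem:gaps} the variables $m(y_j-y_{j+1})$, $j\le k$, converge jointly to $T_j/j$. By \eqref{eq:green},
\begin{equation}\label{eq:union}
H_{S_j}(u)\le\sum_{i\le j}\frac{G(u,v_i)}{G(v_i,v_i)}.
\end{equation}
Thus $H_{S_j}(v_{k+1})\to0$ for $j\le k$, and the equality in \eqref{eq:envelope} gives $X_{v_{k+1}}=y_{k+1}+o_\Pp(1/m)$. This proves (i).

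For (iii), we may assume $\delta<1$. As $\sum_jT_j/j=\infty$, we can choose $k$ such that $m(y_1-y_{k+1})\ge2R/\delta$ with probability at least $1-\delta/2$ for large $n$. On this event let $X_u\ge y_1-R/m$. Since $H_{S_j}\le H_{S_k}$ for $j\le k$, \eqref{eq:envelope} forces $H_{S_k}(u)\ge1-\delta/2$. By \eqref{eq:green} and (ii),
\[
G(u,v_i)G(u,v_j)\le G(v_i,v_j)=o_\Pp(1)\qquad\text{for }i\ne j.
\]
So all the numbers $G(u,v_1),\dots,G(u,v_k)$ except the largest one, say $G(u,v_i)$, are $o_\Pp(1)$, uniformly in $u$. By \eqref{eq:union}, $G(u,v_i)\ge1-\delta/2-o_\Pp(1)$, and $H_{S_j}(u)=o_\Pp(1)$ for $j<i$. Inserting the latter into \eqref{eq:envelope} gives $X_u\le y_i+o_\Pp(1/m)$, which proves (iii).

Tightness in (iv) follows from (i). Let $(z_j,h_j)_{j\ge1}$ be a subsequential limit. By Lemma~\ref{lem:gaps}, for each $k$ the first $k$ gaps $h_j-h_{j+1}$ are independent of $(z_1,\dots,z_k,h_{k+1})$.

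We claim that the law of the latter vector is invariant under permutations of $z_1,\dots,z_k$. The law of $(v_1,\dots,v_k,y_{k+1})$ is $\bar\Gamma_\bv(y)F_{S_k}(\mathrm dy)$. Restrict it to $y\ge m/2$ and to tuples whose pairwise covariances are at most $\eps$. This set is symmetric, has probability tending to one, and for small $\eps$ and large $n$ contains only admissible tuples. On it, $c_j=1+O(\eps)+o(1)$. By \eqref{eq:gammabar}, up to a factor $1+O(\eps)+o(1)$ the law is then
\[
\frac{e^{-\Cp(S_k)y^2/2}}{(2\pi)^{k/2}\,k!\,y^k}\,F_{S_k}(\mathrm dy),
\]
which depends on $\bv$ only through the set $S_k$. The claim follows.

If $\tau_1<\tau_2<\dots$ is a Poisson process of rate one, then $(\log(\tau_{j+1}/\tau_j))_{j\geq1}$ has the law of $(T_j/j)_{j\ge1}$, and it determines the $\tau_j$ because $\tau_k/k\to1$. We can thus write $h_j=W-\log\tau_j$, where $(\tau_j)$ is a function of the gaps and $W=\lim_k(h_{k+1}+\log k)$. Letting $k\to\infty$ in the two properties above, we see that $(\tau_j)$ is independent of $(W,z_1,z_2,\dots)$, and that $(z_j)$ is exchangeable given $W$. By de Finetti's theorem, the $z_j$ are conditionally independent with a common random law $\hat Z$. This proves (iv) with $Z=e^W\hat Z$.
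\end{proof}

\section{Scale-inhomogeneous fields}\label{sec:si}
We turn to Theorem~\ref{thm:si} and omit the index $N$ from the fields. Let $n=\log N$. Choose $\eps=\eps_N$ with $1/n\le\eps=o(n^{-1/2})$ such that the error in \eqref{eq:cov} is at most $\eps n$. Put $\beta=\eps^{-1/2}n^{1/4}$, so that
\begin{equation}\label{eq:beta}
\sqrt n\ll\beta\ll1/\eps\le n.
\end{equation}
We set
\[
h=\psi+\xi,\qquad \mathcal L=\frac1\beta\log\sum_ve^{\beta h_v},\qquad\pi_v=e^{\beta(h_v-\mathcal L)}.
\]
The constants $C,c>0$ below do not depend on $N$ or $\xi$. The first lemma allows us to replace the maximum by $\mathcal L$.

\begin{lemma}\label{lem:soft}
$\mathcal L-\max_vh_v\to0$ in probability.
\end{lemma}
\begin{proof}
Gaussian integration by parts and \eqref{eq:cov} give
\[
Cn\ge\E\sum_v\pi_v\psi_v=\beta\,\E\sum_{u,v}\pi_u\pi_v\big(\E[\psi_v^2]-\E[\psi_u\psi_v]\big)\ge\beta\Big(c\,\E D-2\eps n\Big),
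\]
where $D=\sum_{u,v}\pi_u\pi_v\log(\|u-v\|\vee1)$. The first inequality holds because $\E\max\psi\le Cn$. For each $v$ we have $\sum_u(\|u-v\|\vee1)^{-d-1}\le C$. Non-negativity of the relative entropy with respect to these weights, averaged over $v$, shows that the entropy of $\pi$ is at most $(d+1)D+C$. Now $\mathcal L$ equals $\sum_v\pi_vh_v$ plus this entropy divided by $\beta$. Hence
\[
0\le\E\big[\mathcal L-\max_v h_v\big]\le C\big(n/\beta^2+\eps n/\beta+1/\beta\big),
\]
which tends to zero by \eqref{eq:beta}.
\end{proof}

Next we construct approximate equilibrium potentials. Fix $\lambda\in(0,1]$, $\theta\in(0,1)$ and $K\in\mathbb N$, on which the constants may now depend, and let
\[
a=\sqrt{2d\lambda/\I(\lambda)}+2\theta.
\]
In this section a tuple $\bv$ of vertices may contain repetitions. We write $|\bv|$ for its length, and $\bv u$ for $\bv$ extended by $u$.

\begin{lemma}\label{lem:dir}
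There are a random variable $\zeta^*\ge0$ and linear functionals $\zeta_\bv$ of $\psi$, for $1\le|\bv|\le K$, with the following properties, where $H_\bv(u)=\E[\zeta_\bv\psi_u]$.
\begin{itemize}
\item[(a)] $-C\eps\le H_\bv\le1+C\eps$ on $V_N$, and $H_\bv\ge1-C\eps$ at the entries of $\bv$.
\item[(b)] $\Var\zeta_\bv\le C/n$ and $|\zeta_\bv|\le|\bv|\,\zeta^*$.
\item[(c)] $\E[(1+\zeta^*)^K;\ \zeta^*>a-\theta]\le Ce^{-cn}$.
\end{itemize}
\end{lemma}
\begin{proof}
Cover $V_N$ by at most $CN^{d\lambda}$ cubes of side $\lceil N^{1-\lambda}\rceil$ contained in $V_N$, and assign to each $v$ a cube $B_v\ni v$ of this family. Let $Y_v$ be the average of $\psi$ over $B_v$, divided by $n\I(\lambda)$. For any $u$, the average over $w\in B_v$ of
\[
\big|\log(\|w-u\|\vee1)-\log(\|v-u\|\vee N^{1-\lambda})\big|
\]
is bounded. Since $\I$ is Lipschitz, \eqref{eq:cov} gives
\[
\E[Y_v\psi_u]=q(v,u)+O(\eps),\qquad\text{where }q(v,u)=\frac{\I(q_N(v,u)\wedge\lambda)}{\I(\lambda)}.
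\]
In particular, $\Var Y_v=(1+o(1))/(n\I(\lambda))$. Put $\zeta^*=\max_v|Y_v|$. There are at most $Ce^{d\lambda n}$ distinct variables $Y_v$, so (c) follows from a union bound.

The kernel $q$ is symmetric and non-negative, with unit diagonal. Let $p$ be a probability vector, let $u\in V_N$, and let $v$ be a point of $\supp p$ closest to $u$. For $w\in\supp p$ we have $\|w-v\|\le2\|w-u\|$, and so $q(w,u)\le q(w,v)+C/n$. Thus $qp(u)\le qp(v)+C/n$, and Lemma~\ref{lem:eq} applies with error $C/n$. If $S$ is the set of entries of $\bv$, we obtain $e_S\geq0$ with $|e_S|\le|\bv|$. Then $\zeta_\bv=\sum_ve_S(v)Y_v$ satisfies (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:si}]
For $x\in\R$, let $w_u=e^{\beta(h_u-x)}$. For $\bv=(v_1,\dots,v_j)$ define
\[
\Theta_\bv(x)=\beta^j\,w_{v_1}\cdots w_{v_j}\exp\Big(-\sum_uw_u\Big).
\]
The variable $\mathcal L+\Lambda/\beta$ has distribution function $\E\exp(-\sum_uw_u)$, and hence density $p_1=\sum_{|\bv|=1}\E\Theta_\bv$. Substituting $\sum_uw_u$ for $x$, we find
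\begin{equation}\label{eq:mass}
\int\Theta_\bv\dd x=\beta^{j-1}(j-1)!\,\pi_{v_1}\cdots\pi_{v_j},\qquad\sum_u\int\Theta_{\bv u}\dd x=\beta j\int\Theta_\bv\dd x.
\end{equation}

Let $\partial_u$ be the derivative in $\psi_u$, and let $D_\bv=\sum_uH_\bv(u)\partial_u$. We have
\[
\partial_u\Theta_\bv=\beta\,\#\{i:v_i=u\}\,\Theta_\bv-\Theta_{\bv u},\qquad\partial_x\Theta_\bv=-D_\bv\Theta_\bv-\sum_u(1-H_\bv(u))\,\partial_u\Theta_\bv.
\]
Let $f$ be a finite product of Lipschitz functions of $\psi$, or a linear combination of such products. Gaussian integration by parts gives $\E[fD_\bv\Theta_\bv]=\E[(\zeta_\bv f-D_\bv f)\Theta_\bv]$. Therefore
\begin{align}
\partial_x\E[f\Theta_\bv]={}&-\E[\zeta_\bv f\Theta_\bv]+\sum_u(1-H_\bv(u))\,\E[f\Theta_{\bv u}]\nonumber\\
&+\E[(D_\bv f)\Theta_\bv]-\beta\sum_{i\le j}(1-H_\bv(v_i))\,\E[f\Theta_\bv].\label{eq:ibp}
\end{align}
This is the analogue of \eqref{eq:rec}, and its second line will be an error term.

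We define weights $f^k_\bv\geq0$ for $k\le K+1$, which vanish unless $1\le|\bv|\le k$. Let $f^1_\bv=1$ for $|\bv|=1$. For $\bv=\bv'u$, let
\begin{equation}\label{eq:weights}
ka\,f^{k+1}_\bv=\max(ka-\zeta_\bv,\theta)\,f^k_\bv+(1-H_{\bv'}(u))_+\,f^k_{\bv'},
\end{equation}
where a term with a vanishing weight is omitted. Each $f^k_\bv$ is a combination, with bounded non-negative coefficients, of boundedly many products of at most $k-1$ factors of the form $\max(ia-\zeta_{\mathbf w},\theta)$. These factors are at least $\theta$, and $|D_\bv\zeta_{\mathbf w}|=|\Cov(\zeta_\bv,\zeta_{\mathbf w})|\le C/n$. Hence, for $k\le K$,
\begin{equation}\label{eq:fbounds}
0\le f^k_\bv\le C(1+\zeta^*)^{k-1},\qquad|D_\bv f^k_\bv|\le\frac Cn\,f^k_\bv.
\end{equation}

Put $p_k=\sum_\bv\E[f^k_\bv\Theta_\bv]\ge0$. By \eqref{eq:mass} and \eqref{eq:ibp}, $p_k$ and $p_k'$ are integrable for $k\le K$, and \eqref{eq:weights} gives
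\begin{equation}\label{eq:ode}
p_k+\frac{p_k'}{ka}=p_{k+1}+r_k.
\end{equation}
The remainder $r_k$ has three parts, which we bound in $L^1(\mathrm dx)$.
\begin{itemize}
\item The second line of \eqref{eq:ibp} contributes at most $C(1/n+\beta\eps)\|p_k\|_1$, by \eqref{eq:fbounds} and Lemma~\ref{lem:dir}(a).
\item Replacing $1-H_\bv(u)$ by its positive part costs at most $C\beta\eps\|p_k\|_1$, by Lemma~\ref{lem:dir}(a) and the second identity in \eqref{eq:mass}.
\item Replacing $ka-\zeta_\bv$ by $\max(ka-\zeta_\bv,\theta)$ has no effect when $\zeta^*\le a-\theta$. By \eqref{eq:fbounds}, \eqref{eq:mass} and Lemma~\ref{lem:dir}(c), it costs at most $C\beta^Ke^{-cn}$.
\end{itemize}
By \eqref{eq:beta}, $\|r_k\|_1=o(1)(1+\|p_k\|_1)$. Integrating \eqref{eq:ode} shows inductively that $\|p_{k+1}\|_1\to1$ and $\|r_k\|_1\to0$ for all $k\le K$.

Equation \eqref{eq:ode} says that $p_k$ is the convolution of $p_{k+1}+r_k$ with the density of $T_k/(ka)$. Let $W$ have density $p_{K+1}/\|p_{K+1}\|_1$. Then the total variation distance between
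\[
\mathcal L+\frac\Lambda\beta\qquad\text{and}\qquad W+\frac1a\sum_{k=1}^K\frac{T_k}k
\]
tends to zero. With $\alpha=\sqrt{2d}/\bar\sigma$, it follows that
\[
\limsup_{N\to\infty}\rho\big(\alpha(\mathcal L+\Lambda/\beta)\big)\le\sup_x\Big|\Pp\Big(\frac\alpha a\Big(\sum_{k\le K}\frac{T_k}k-\log K\Big)\le x\Big)-\Pp(\Lambda\le x)\Big|.
\]
The sum $\sum_{k\le K}T_k/k$ has the law of $\max_{k\le K}T_k$, so after subtracting $\log K$ it converges to $\Lambda$. By the definition of $\bar\sigma$, we can choose $\lambda$ and $\theta$ such that $a$ is arbitrarily close to $\alpha$. The right-hand side can therefore be made arbitrarily small. By Lemma~\ref{lem:soft}, $\mathcal L+\Lambda/\beta=\max_vh_v+o_\Pp(1)$, and the proof is complete.
\end{proof}

\appendix
\section{Completely monotone functions}\label{app:A}
A smooth function $f$ on $(0,\infty)$ is completely monotone if $(-1)^kf^{(k)}\ge0$ for all $k\ge0$. We use the following standard facts, see \cite[Chapter~1]{SSV}.

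\begin{thm}[Bernstein]
A function is completely monotone if and only if it is the Laplace transform of a positive measure on $[0,\infty)$. The completely monotone functions are closed under sums, products and finite pointwise limits.
\end{thm}

Let $x=x(t)$ be the inverse of $t=-\log\Phi(x)$, and put $b(t)=\varphi(x)/\Phi(x)>0$.

\begin{lemma}\label{lem:b}
For every $r\ge0$, the function $b^{-r}$ is completely monotone.
\end{lemma}
\begin{proof}
We have $x'=-1/b$ and $\mathrm db/\mathrm dx=-xb-b^2$. Hence $b'=x+b$ and $b''=b'-1/b$, that is, $(e^{-t}b')'=-e^{-t}/b$. Since $e^{-t}b'=x\Phi(x)+\varphi(x)\to0$ as $t\to\infty$,
\begin{equation}\label{eq:selfconsistent}
b'(t)=\int_0^\infty\frac{e^{-y}}{b(t+y)}\dd y.
\end{equation}
Suppose that $(-1)^{j-1}b^{(j)}\ge0$ for $1\le j\le k$, which is vacuous for $k=0$. In Fa\`a di Bruno's formula for the $k$-th derivative of $b^{-r}$, every term then has the sign $(-1)^k$. So $(-1)^k(b^{-r})^{(k)}\ge0$. Taking $r=1$, we see that all $k$-th order forward differences of $1/b$ have the sign $(-1)^k$. By \eqref{eq:selfconsistent}, so do those of $b'$, and hence $(-1)^kb^{(k+1)}\ge0$. The lemma follows by induction on $k$.
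\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cm}]
Since $\varphi(x)=b(t)e^{-t}$, the density $\varphi_c(x)$ is a positive constant times $b(t)^ce^{-ct}$. As $\mathrm dx=-\mathrm dt/b(t)$, we get
\[
\int_{-\infty}^{x(t)}f(y)\varphi_c(y)\dd y=\mathrm{const}\cdot\int_t^\infty f(x(r))\,b(r)^{-(1-c)}\,e^{-cr}\dd r.
\]
Because $c\le1$, Lemma~\ref{lem:b} shows that the integrand is a product of three completely monotone functions. The integral is thus non-negative, and its negative derivative is completely monotone.
\end{proof}

\section{Covariance estimates}\label{app:B}
Let $\phi$ be the 2d DGFF on $V_N$, normalised as in \cite{Fels}. For $\lambda\in(0,1)$, let $\phi_v(\lambda)$ be the conditional expectation of $\phi_v$ given the field outside the interior of the box of side $N^{1-\lambda}$ centred at $v$. Put $\phi_v(0)=0$ and $\phi_v(1)=\phi_v$. Let $0=\lambda_0<\dots<\lambda_M=1$, and let $\sigma$ take the value $\sigma_i>0$ on $[\lambda_{i-1},\lambda_i)$. The scale-inhomogeneous DGFF is
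\[
\psi_v=\sum_{i=1}^M\sigma_i\big(\phi_v(\lambda_i)-\phi_v(\lambda_{i-1})\big).
\]

\begin{lemma}
Fix $\delta\in(0,1/2)$. Uniformly in $u,v\in(\delta N,(1-\delta)N)^2\cap\mathbb Z^2$,
\[
\E[\psi_u\psi_v]=\log N\;\I(q_N(u,v))+O(1).
\]
In particular, the restriction of $\psi$ to this box satisfies Definition~\ref{def:si}.
\end{lemma}
\begin{proof}
At distance at least $\delta N/2$ from the boundary, $\E[\phi_x\phi_y]=\log N-\log(\|x-y\|\vee1)+O(1)$, see \cite[(1.2)]{Fels}. For $\lambda>0$, the variable $\phi_u(\lambda)$ is the average of $\phi$ with respect to the harmonic measure, seen from $u$, of the boundary of a box of side $r=N^{1-\lambda}$ centred at $u$. The atoms of this measure are $O(1/r)$, see \cite{LL}. For any $y$, the corresponding average of $\log(\|x-y\|\vee1)$ over $x$ is therefore $\log(\|u-y\|\vee r)+O(1)$. Averaging first over the larger of the two boxes, we obtain
\[
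\E[\phi_u(\lambda_i)\phi_v(\lambda_j)]=\log N\,\min\{\lambda_i,\lambda_j,q_N(u,v)\}+O(1).
\]
The claim follows by taking increments in $i$ and $j$ and summing. Replacing $N$ by the side length of the smaller box changes the main term by $O(1)$.
\end{proof}

\end{document}
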